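\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\Gam}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
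\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\title{The Wiman--Edge monodromy and a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Wiman--Edge pencil is the family of genus $6$ curves with icosahedral symmetry. Stover showed by computer that its monodromy group is defined by congruences modulo $4$ and $\sqrt5$, and asked what the first congruence means. We show that it says that the six fixed points of an involution are permuted evenly, and we extend the description to the \'etale monodromy over $\bbQ$. We then prove that the Hilbert modular surface of the monodromy group, with the complex structure that makes the period map holomorphic, is a K3 surface blown up at eight points. The base of the pencil is one of the eight exceptional curves. Finally, we determine the image of the period map: it is an explicit quadric section of the Clebsch cubic, or a nine-nodal sextic in the Klein plane.
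\end{abstract}

%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%

The Wiman--Edge pencil consists of the proper transforms $C_t$ of the sextics
\begin{multline}\label{eq:pencil}
x^6+y^6+z^6+(x^2+y^2+z^2)(x^4+y^4+z^4)-12x^2y^2z^2\\
+t\,(x^2-y^2)(y^2-z^2)(z^2-x^2)=0
\end{multline}
on the blowup $S$ of $\bbP^2$ at the four points $[\pm1:\pm1:1]$. The group $\frakS_5$ acts on $S$, and $\frakA_5$ preserves every $C_t$. The curve $C_t$ is smooth of genus $6$ unless $t$ is $\pm5\sqrt5$, $\pm\sqrt{-3}$ or $\infty$; see Edge \cite{Edge} and Dolgachev--Farb--Looijenga \cite{DFL}. We write $\calB$ for the projective $t$-line and $\calB^\circ$ for the complement of these five points.

Let $\calO$ be the ring of integers of $k=\bbQ(\sqrt5)$ and let $\calO_o=\bbZ[\sqrt5]$. Farb and Looijenga \cite{FL} realized the monodromy group $\Gam$ of the pencil as a finite index subgroup of $\SL_2(\calO_o)$. They found a congruence on $\Gam$ modulo $\sqrt5$, and explained it by a constant subgroup $N_5\cong(\bbZ/5)^3$ of $\Jac(C_t)$ that comes from line bundles on $S$. Using Magma, Stover \cite[Thm.~A]{St} showed that there is exactly one further congruence, modulo $4\calO$. He asked for its geometric meaning \cite[Qn.~1]{St}, and left open the problem of finding the image of the period map. We solve both problems, and show that the monodromy group in turn determines the period curve. None of our proofs uses a computer.

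To state the first result, fix a smooth member $C$ and set $H=H_1(C,\bbZ)$. Let $j\in\frakA_5$ be the involution $x\mapsto-x$, and let $\sig\in\frakA_5$ be an element of order five inverted by $j$. We will see that the six fixed points of $j$ on $C$ correspond canonically to the six quadratic forms of Arf invariant one on the symplectic space $(H/2H)^\sig\cong\bbF_2^4$. An $\frakA_5$-equivariant symplectic automorphism $g$ of $H/2H$ therefore permutes these six points. Let $\sgn(g)$ be the sign of the permutation.

\begin{thma}
\begin{enumerate}
\item The monodromy group consists of all $\frakA_5$-equivariant symplectic automorphisms $g$ of $H$ that fix $N_5$ pointwise and have $\sgn(g)=1$. The condition $\sgn(g)=1$ is the congruence modulo $4\calO$.
\item The image of $\pi_1^{\mathrm{et}}(\calB^\circ_\bbQ)$ acting on $H\otimes\wh\bbZ$ consists of all $\frakA_5$-equivariant symplectic similitudes $g$ that fix $N_5$ pointwise and whose multiplier $\nu(g)\in\wh\bbZ^*$ satisfies
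\[
\nu(g)\equiv\sgn(g)\pmod 4.
\]
\end{enumerate}
\end{thma}

This is proved in \S\ref{sec:Mono}. In \S\ref{sec:Quo}--\ref{sec:K3} we turn to the associated Hilbert modular surface. Let $\frakh=\frakh^+$ and $\frakh^-$ be the upper and lower half planes. With $\Gam$ written in the basis of \cite{FL}, Stover proved that $(\frakh\times\frakh)/\Gam$ is of general type with $p_g=5$ \cite[Thm.~B]{St}. In that basis, however, the local monodromies are translations by elements of negative norm, so the holomorphic period map takes its values in $(\frakh\times\frakh^-)/\Gam$. We write this surface as $X^+=(\frakh\times\frakh)/\Gam^+$, where $\Gam^+$ is the monodromy group in a suitable new basis. It is diffeomorphic to Stover's surface, but its algebraic geometry is very different. Let $Y^+$ be the minimal resolution of its Baily--Borel compactification.

\begin{thmb}
The surface $Y^+$ is the blowup of a K3 surface at eight distinct points. The period map extends to an isomorphism from $\calB$ onto one of the eight exceptional curves, and the normalizer of $\Gam^+$ permutes these curves transitively.

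Up to scalars, $\Gam^+$ has a unique cusp form of weight $(2,2)$. Its divisor on $X^+$ is the sum of the eight curves, and it belongs to the base change to $k$ of the newform $\eta(2\tau)^2\eta(10\tau)^2$ of level $20$.
\end{thmb}

Thus $\calB^\circ$ can be recovered from the group alone: take any exceptional curve of $Y^+$ and remove its points at the cusps. Locating exceptional curves by computing their canonical degree is the method of Hirzebruch and Van de Ven \cite{HV}. Their curves are modular, whereas ours are not totally geodesic, since $\pi_1(\calB^\circ)$ maps onto $\Gam^+$. In other work on this level, Logan \cite{Lo} relates a Hilbert modular surface of level $4\sqrt5$ to a K3 surface built from elliptic curves of that conductor.

Lastly, in \S\ref{sec:Image} we find equations for the period curve. Let $X[2]$ be the Hilbert modular surface of level $2\calO$. It covers $X^\circ=(\frakh\times\frakh)/\SL_2(\calO_o)$ with group $S_3=\SL_2(\bbF_2)$. By Hirzebruch \cite{Hi}, its smooth compactification $Y[2]$ is the blowup of the Clebsch cubic
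\[
y_1+\dots+y_5=y_1^3+\dots+y_5^3=0
\]
at the ten Eckardt points. We number the coordinates so that $S_3$ has orbits $\{1,2,3\}$ and $\{4,5\}$. Contracting six lines on the cubic gives the Klein plane. Stover showed that the lifted period curve has genus one, and that its image in the Klein plane, the \emph{monodromy plane curve}, is one of two cubics if it is smooth \cite[Thm.~C, Prop.~6.6]{St}. It turns out to be singular.

\begin{thmc}
The preimage in $X[2]$ of the image of the period map $\calB^\circ\to X^\circ$ is the curve
\begin{equation}\label{eq:quadric}
y_1^2+y_2^2+y_3^2+y_4^2+y_5^2=4\,(y_4^2-y_4y_5+y_5^2).
\end{equation}
After possibly exchanging $y_4$ and $y_5$, the inverse of the period map is
\begin{equation}\label{eq:inverse}
t=\frac{(y_1-y_2)(y_2-y_3)(y_3-y_1)}{y_4y_5\,(y_4-y_5)}.
\end{equation}
The monodromy plane curve is an irreducible sextic whose singularities are nine nodes.
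\end{thmc}

%%%%%%%%%%%%%%%%%%%%
\section{Notation and known results}\label{sec:Facts}
%%%%%%%%%%%%%%%%%%%%

Put $\ph=(1+\sqrt5)/2$, which is called $X$ in \cite{FL,St}. Then $\calO^*=\pm\ph^\bbZ$ and
\[
\sqrt5=\ph+\ph^{-1},\qquad \ph^{\pm3}=\sqrt5\pm2,\qquad \ph^{\pm6}=9\pm4\sqrt5 .
\]
The ring $\calO_o$ is the preimage of $\bbF_2\subset\bbF_4=\calO/2\calO$. The two real images of $m\in k$ are $m^{(1)}$ and $m^{(2)}$. For a column vector $w=(a,b)$ we use the transvection
\[
T_w(m)=I+m\begin{pmatrix}-ab&a^2\\-b^2&ab\end{pmatrix},
\qquad\text{so that}\qquad
gT_w(m)g^{-1}=T_{gw}(m/\det g).
\]

We need the following results from \cite{FL}.
\begin{enumerate}
\item[(F1)] Let $E_o$ be the $\bbZ\frakA_5$-lattice induced from the sign character of the dihedral group $\langle\sig,j\rangle$. Its endomorphism ring is $\calO_o$, and $H\otimes\bbQ\cong(E_o\otimes\bbQ)^2$. The $\calO_o$-module $V=\Hom_{\frakA_5}(E_o,H)$ is free of rank two, and the equivariant symplectic automorphisms of $H$ act faithfully on it through $\SL_2(\calO_o)$.
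\item[(F2)] The line bundles on $S$ orthogonal to $K_S$ restrict to a subgroup $N_5$ of $\Jac(C)[5]=H/5H$. It is isomorphic to the absolutely irreducible $\bbF_5\frakA_5$-module $E_o/\sqrt5E_o$.
\item[(F3)] The group $\Gam$ has finite index in $\SL_2(\calO_o)$, and the period map $\calB^\circ\to X^\circ$ is injective.
\item[(F4)] In a suitable basis of $V$, the group $\Gam$ is generated by the local monodromies
\begin{align*}
\gam_\al&=T_{(1,0)}(\sqrt5), & \gam_{\al'}&=T_{(0,1)}(\sqrt5),\\
\gam_\beta&=T_{(1,-1)}(\ph^3), & \gam_{\beta'}&=T_{(1,-1)}(\ph^{-3}).
\end{align*}
The first two belong to the unions of five conics at $t=\pm\sqrt{-3}$, and the last two to the irreducible nodal curves at $t=\pm5\sqrt5$. The local monodromy at $t=\infty$ is $\gam_\infty=(\gam_\al\gam_\beta\gam_{\al'}\gam_{\beta'})^{-1}$.
\end{enumerate}
For (F4) see also \cite[Lem.~2.5 and \S6.1]{St}. Multiplying out gives
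\[
\gam_\infty^{-1}=\begin{pmatrix}6-\sqrt5&5-3\sqrt5\\2\sqrt5&\sqrt5-4\end{pmatrix},
\qquad\text{that is,}\qquad \gam_\infty=T_{(\ph^{-1},1)}(2\sqrt5).
\]

We now change basis by $\delta=\sm{0}{-1}{\ph^3}{\ph^3}\in\GL_2(\calO_o)$, whose determinant $\ph^3$ has norm $-1$, and we set $\Gam^+=\delta\Gam\delta^{-1}$. From here on we work in the new basis, where
\begin{equation}\label{eq:gens}
\begin{gathered}
\gam_\beta=T_{(1,0)}(1),\qquad \gam_{\beta'}=T_{(1,0)}(\ph^{-6}),\qquad \gam_\al=T_{(0,1)}(\sqrt5\ph^3),\\
\gam_{\al'}=T_{(-1,\ph^3)}(\sqrt5\ph^{-3}),\qquad \gam_\infty=T_{(-1,\ph^4)}(2\sqrt5\ph^{-3}).
\end{gathered}
\end{equation}
All five parameters are now totally positive.

%%%%%%%%%%%%%%%%%%%%
\section{Geometric description of the monodromy}\label{sec:Mono}
%%%%%%%%%%%%%%%%%%%%

This section proves Theorem~A. We first justify the definition of $\sgn$.

\begin{lem}\label{lem:six}
We have $V=H^\sig$ and $V/2V=(H/2H)^\sig$. The fixed points of $j$ on $C$ are in bijection with the six quadratic forms of Arf invariant one on this symplectic space, compatibly with the action of $\pi_1^{\mathrm{et}}(\calB^\circ_\bbQ)$.
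\end{lem}

\begin{proof}
The traces of $\sig$ and $j$ on $H$ are $2$ and $-4$. Hence $\sig$ has no fixed points, $j$ has six, and $C'=C/\langle\sig\rangle$ has genus two. If $j$ fixes both $x$ and $\sig^ax$, then $\sig^{2a}x=x$, so the six points have distinct images in $C'$. Therefore $j$ induces the hyperelliptic involution of $C'$, and these images are the Weierstrass points. In particular $j$ acts on $H^\sig$ by $-1$, and Frobenius reciprocity gives $V=H^\sig$.

Since $\sig$ has odd order, $V/2V=(H/2H)^\sig$, and pullback identifies $\Jac(C')[2]$ with this space symplectically. The Weierstrass points of $C'$ are its odd theta characteristics, which correspond to the quadratic forms of Arf invariant one \cite{Mu}. The automorphisms of $S$ are defined over $\bbQ$, so all of this holds in the family over $\calB^\circ_\bbQ$.
\end{proof}

\begin{lem}\label{lem:disc}
On $\pi_1^{\mathrm{et}}(\calB^\circ_\bbQ)$, the character $\sgn$ is the quadratic character of $\bbQ(\sqrt{-1})$. In particular, it is trivial on $\Gam^+$.
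\end{lem}

\begin{proof}
Setting $x=0$ in \eqref{eq:pencil}, we see that the fixed points of $j$ are the points $[0:y:1]$ with
\[
2y^6+(1-t)y^4+(1+t)y^2+2=0.
\]
The roots are $\pm r_1,\pm r_2,\pm r_3$, with $(r_1r_2r_3)^2=-1$. Up to sign, the product of their fifteen differences is
\[
8r_1r_2r_3\prod_{a<b}(r_a^2-r_b^2)^2=\pm\tfrac12\sqrt{-1}\,(t^2+3)(t^2-125).\qedhere
\]
\end{proof}

To express $\sgn$ by matrices, write $\calO_o/2\calO_o=\bbF_2[\ep]$, where $\ep$ is the class of $2\ph$ and $\ep^2=0$. An element of $\SL_2(\bbF_2[\ep])$ is uniquely of the form $(I+\ep M)g_0$ with $g_0\in\SL_2(\bbF_2)$ and $M=\sm{x_1}{x_2}{x_3}{x_1}\in\fraksl_2(\bbF_2)$. The three conjugates of $e=\sm0100$ under $\SL_2(\bbF_2)$ form a basis of $\fraksl_2(\bbF_2)$, and $x_1+x_2+x_3$ takes the value $1$ on each. This linear form is therefore invariant, and
\[
\chi\big((I+\ep M)g_0\big)=(-1)^{x_1+x_2+x_3}
\]
is a character. We regard it as a character of $\SL_2(\calO_o)$. It factors through reduction modulo $4\calO$, because $4\calO\subset2\calO_o$.

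\begin{lem}\label{lem:sgn}
The image of $\Gam^+$ in $\SL_2(\bbF_2[\ep])$ is $\ker\chi$, and $\sgn=\chi$.
\end{lem}

\begin{proof}
By \eqref{eq:gens}, the reductions of $\gam_\beta,\gam_{\beta'},\gam_\al$ lie in $\SL_2(\bbF_2)$ and generate it. The reduction of $\gam_{\al'}$ is $(I+\ep J)J$ with $J=\sm0110$. The conjugates of $J$ span the plane $x_1+x_2+x_3=0$, so the image is $\ker\chi$, of order $24$.

As $\sqrt5$ is self-adjoint, the intersection form on $V=H^\sig$ factors through $\wedge^2_{\calO_o}V$. Thus $\SL_2(\bbF_2[\ep])$ embeds in $\Sp(V/2V)$, which is the full symmetric group on the six quadratic forms. Its order $48$ does not divide $|\frakA_6|=360$, so $\sgn$ is nontrivial on it. By Lemma~\ref{lem:disc}, $\sgn$ is trivial on $\ker\chi$. Hence $\sgn=\chi$.
\end{proof}

The next lemma is Farb and Looijenga's explanation of the other congruence, in the form that we need.

\begin{lem}\label{lem:N5}
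An equivariant automorphism of $H\otimes\bbZ_5$ fixes $N_5$ pointwise if and only if it fixes $(1,0)\in V/\sqrt5V$.
\end{lem}

\begin{proof}
Write $\calO_\ell=\calO\otimes\bbZ_\ell$. Consider the image of $\bbZ_5\frakA_5$ in $\End_{\calO_5}(E_o\otimes\bbZ_5)=\M_3(\calO_5)$. It contains $\calO_5$, since the class sum of $\sig$ acts by $4\ph$ or $4(1-\ph)$, and it maps onto $\M_3(\bbF_5)$ by (F2). So it is all of $\M_3(\calO_5)$. By Morita equivalence, the simple submodule $N_5$ of $H/5H$ corresponds to a line in $\sqrt5V/5V\cong V/\sqrt5V$, and an automorphism is trivial on $N_5$ exactly when it is trivial on this line. Since $\gam_\beta$ is trivial on $N_5$, the line is spanned by $(1,0)$.
\end{proof}

\begin{prop}\label{prop:group}
We have
\[
\Gam^+=\left\{g\in\SL_2(\calO_o)\ :\ g\equiv\sm{1}{*}{0}{1}\ (\mathrm{mod}\ \sqrt5),\ \ \chi(g)=1\right\}.
\]
The same conditions define the closure of $\Gam^+$ in $\SL_2(\calO_o\otimes\wh\bbZ)$.
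\end{prop}

\begin{proof}
The generators satisfy both conditions. Every finite index subgroup of $\SL_2(\calO)$ is a congruence subgroup \cite{Se}, so by (F3) it suffices to compute the closure. The closure of $\langle T_w(m)\rangle$ is $\prod_\ell T_w(m\bbZ_\ell)$. Hence the closure of $\Gam^+$ is the product of its closures $\Gam_\ell$ in the groups $\SL_2(\calO_\ell)$. Note that $\gam_\beta$ and $\gam_{\beta'}$ generate $T_{(1,0)}(\bbZ+4\sqrt5\,\bbZ)$, which contains $T_{(1,0)}(8\calO)$.

Let $\ell\ne2,5$. Then $\Gam_\ell$ contains $T_w(\calO_\ell)$ for $w=(1,0)$ and for $w=\gam_\al(1,0)=(1,-\sqrt5\ph^3)$. These vectors form a basis of $\calO_\ell^2$, so $\Gam_\ell=\SL_2(\calO_\ell)$.

For $\ell=5$ or $2$, let $\varpi$ be $\sqrt5$ or $2$ respectively. For $n\ge1$, let $L_n\subset\fraksl_2(\calO/\varpi)$ be the additive group of reductions of those $M$ with $I+\varpi^nM\in\Gam_\ell$. It is stable under conjugation by $\Gam^+$.

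Let $\ell=5$. From $\gam_\al$ we get $\sm0010\in L_1$, and the conjugates of this matrix under $\langle\gam_\beta\rangle$ span $\fraksl_2(\bbF_5)$. This Lie algebra is perfect and $[L_1,L_n]\subset L_{n+1}$, so $L_n=\fraksl_2(\bbF_5)$ for all $n$. Thus $\Gam_5$ is the full preimage of the upper unipotent subgroup of $\SL_2(\bbF_5)$.

Let $\ell=2$, and write $\fraksl_2(\bbF_4)=\fraksl_2(\bbF_2)\oplus\ph\,\fraksl_2(\bbF_2)$. The element $\gam_\beta^{2^n}$ gives $e\in L_n$, so $\fraksl_2(\bbF_2)\subset L_n$ for all $n$. For $n\ge3$ we also have $\ph e\in L_n$, so $L_n=\fraksl_2(\bbF_4)$. Lemma~\ref{lem:sgn} now shows that
\[
L_1=\{M\ :\ \Tr_{\bbF_4/\bbF_2}(x_1+x_2+x_3)=0\}.
\]
In particular, some $I+2M\in\Gam_2$ has $M\equiv\ph J$. Its square is $I+4(M+M^2)$, and $M+M^2\equiv\ph(J+I)+I$. Since $J+I$ is conjugate to $e$, we get $L_2=\fraksl_2(\bbF_4)$. So $\Gam_2$ has the same image modulo $2\calO$, and the same groups $L_n$, as the kernel of $\chi$ on $\SL_2(\calO_o\otimes\bbZ_2)$. The two groups are therefore equal.
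\end{proof}

\begin{proof}[Proof of Theorem~A]
Part 1 follows from Lemmas~\ref{lem:sgn} and~\ref{lem:N5} and Proposition~\ref{prop:group}.

For part 2, let $P$ be the group of similitudes in the statement. The multiplier of the \'etale monodromy is the cyclotomic character. All line bundles on $S$ are defined over $\bbQ$, so this fact and Lemma~\ref{lem:disc} show that the image lies in $P$. It also shows that $\nu$ maps the image onto $\wh\bbZ^*$. An element of $P$ with $\nu=1$ is determined by its action on $V\otimes\wh\bbZ$, where it has determinant one and satisfies the conditions of Proposition~\ref{prop:group}. It therefore lies in the closure of $\Gam^+$, which is the image of the geometric fundamental group. Hence the image is all of $P$.
\end{proof}

\begin{rem}
The group $L_1$ at $\ell=2$ is the group $C_4$ of \cite[Thm.~A]{St}, so we recover that theorem and the index $[\SL_2(\calO):\Gam^+]=24\cdot20=480$. The two conditions stated there hold for both $\Gam$ and $\Gam^+$, and so do not distinguish them. The character does: in the basis (F4), $\sgn$ is the product of $\chi$ with the sign character of $\SL_2(\bbF_2)$.
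\end{rem}

%%%%%%%%%%%%%%%%%%%%
\section{The surface $X^+$ and its cusps}\label{sec:Quo}
%%%%%%%%%%%%%%%%%%%%

\subsection{The period domain}\label{ssec:domain}

The two real places of $k$ split $V\otimes\mathbb R$ into two real variations of Hodge structure of rank two. They define an equivariant holomorphic map $(z_1,z_2)$ from the universal cover of $\calB^\circ$ to one of the four domains $\frakh^\pm\times\frakh^\pm$.

Let $q=e^{2\pi i\tau}$ be a coordinate at a puncture with monodromy $T_w(m)$, where $w\in\calO^2$ is primitive, and move $w$ to $(1,0)$ by an element of $\SL_2(\calO)$. Then $z_a(\tau+1)=z_a(\tau)+m^{(a)}$. If $z_a$ has values in $\frakh^\pm$, then $\exp(\pm2\pi iz_a/|m^{(a)}|)$ is a bounded holomorphic function on a punctured disc. Its winding number $\pm m^{(a)}/|m^{(a)}|$ cannot be negative. So $\pm m^{(a)}>0$, the function has a simple zero at $q=0$, and
\begin{equation}\label{eq:orbit}
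z_a=m^{(a)}\tau+(\text{a function holomorphic at }q=0).
\end{equation}
In the basis (F4), the two half planes are therefore opposite. In the basis \eqref{eq:gens}, the domain is $\frakh\times\frakh$, and we obtain a holomorphic period map
\[
\Pi:\calB^\circ\to X^+=(\frakh\times\frakh)/\Gam^+.
\]
(Under the opposite convention for orienting loops, replace $\delta$ by $\mathrm{diag}(1,-1)\delta$. This preserves $\Gam^+$, by Proposition~\ref{prop:group}, and restores \eqref{eq:gens} up to signs in the vectors $w$.)

An element of finite order in $\Gam^+$ has order a power of $5$, since $\Gam_5$ is a pro-$5$ group. As $\Gam_2$ is an extension of $S_3$ by a pro-$2$ group, $\Gam^+$ is torsion-free. Its image in $\PSL_2(\calO)$ has index $240$, so
\[
e(X^+)=240\cdot2\zeta_k(-1)=16,
\]
as in \cite[Lem.~4.1, 4.3]{St}.

\subsection{The cusp resolutions}

Let $w\in\calO^2$ be primitive. The cusp defined by $w$ is described by the lattice $M=\{m:T_w(m)\in\Gam^+\}$ and by the group $U$ of all $u^2$ such that $gw=uw$ for some $g\in\Gam^+$. We recall its resolution from \cite[Ch.~II]{vdG}. Let $(A_n)_{n\in\bbZ}$ be the consecutive points of $M$ on the boundary of the convex hull of the totally positive elements of $M$. Each $A_n$, taken modulo $U$, gives a rational curve of self-intersection $-b_n$, where $A_{n-1}+A_{n+1}=b_nA_n$, and these curves form a cycle. The curves of $A_n$ and $A_{n+1}$ are the axes $u=0$ and $v=0$ in the chart given by
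\begin{equation}\label{eq:chart}
2\pi i\,z_a=A_n^{(a)}\log u+A_{n+1}^{(a)}\log v\qquad(a=1,2).
\end{equation}

Call $w$ \emph{rational} if its class in $\bbP^1(\bbF_4)$ lies in $\bbP^1(\bbF_2)$, and \emph{special} if it is proportional to $(1,0)$ modulo $\sqrt5$. We scale a rational $w$ by a unit so that it lies in $\calO_o^2$. The cusp groups below correspond to those found with Magma in \cite[Prop.~4.5]{St}, but the positive cones are different.

\begin{prop}\label{prop:cusps}
The cusps of $X^+$ are as follows, where $R=\bbZ[2\sqrt5]$.
\[
\begin{array}{c|cc|cc|c|c}
\text{type}&\text{rational}&\text{special}&M&U&\text{number}&(b_n)\\ \hline
\mathrm{I}&\text{yes}&\text{yes}&R&\langle\ph^{12}\rangle&1&(10,2,10,2)\\
\mathrm{II}&\text{yes}&\text{no}&\sqrt5\ph^3R&\langle\ph^{12}\rangle&1&(10,2,10,2)\\
\mathrm{III}&\text{no}&\text{yes}&2\calO&\langle\ph^4\rangle&2&(3,3)\\
\mathrm{IV}&\text{no}&\text{no}&2\sqrt5\ph\,\calO&\langle\ph^4\rangle&2&(3,3)
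\end{array}
\]
Each of the five parameters in \eqref{eq:gens} is one of the points $A_n$ of its cusp.
\end{prop}

\begin{proof}
Complete $w$ to a basis of determinant one, over $\calO_o$ if $w$ is rational. In this basis let $g(u,b)=\sm{u}{b}{0}{u^{-1}}$. The condition modulo $\sqrt5$ in Proposition~\ref{prop:group} says that $u\equiv1$, that is, $u\in\langle-\ph^2\rangle$, and also that $b\equiv0$ if $w$ is not special. The condition on $b$ can always be met by multiplying by an element of $T_w(4\calO)$, which does not affect the conditions at $2$.

Suppose that $w$ is rational. Then $g(u,b)\in\SL_2(\calO_o)$ exactly when $u,b\in\calO_o$, and $\chi(T_w(b_1+b_2\sqrt5))=(-1)^{b_2}$. So $M$ is $R$ or $R\cap\sqrt5\calO=\sqrt5\ph^3R$. We need $u\in\langle-\ph^6\rangle$, and $-g(\ph^3,0)^2\in\ker\chi$ shows that the generator occurs.

Suppose that $w$ is not rational. The stabilizer of its class in $\SL_2(\bbF_2)$ has order three and acts on $w$ through $\bbF_4^*$. So $T_w(m)\in\SL_2(\calO_o)$ exactly when $m\in2\calO$, and some $g=g(\ph,b)$ lies in $\SL_2(\calO_o)$. Conjugation by $g$ shows that the character $m\mapsto\chi(T_w(m))$ of $2\calO$ is invariant under multiplication by $\ph^2$. Since $\ph^2-1$ is a unit, it is trivial. This gives $M$, and $-g^2\in\ker\chi$ gives $U$.

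Sort the $240$ cosets $\pm\Gam^+g$ in $\SL_2(\calO)$ by the type of the first column of $g$. Counting in $\bbP^1(\bbF_4)\times\bbP^1(\bbF_5)$, the four types occur $24$, $120$, $16$ and $80$ times. One cusp accounts for $[\calO:M]\,[\langle\ph^2\rangle:U]$ cosets, which is $24$, $120$, $8$ and $40$ respectively. This gives the number of cusps of each type.

Each $M$ is a totally positive multiple of $\calO$ or $R$. For $\calO$ we have $A_n=\ph^{2n}$ and $b_n=3$. For $R$ we have $A_{2n}=\ph^{6n}$ and $A_{2n+1}=\sqrt5\ph^{6n+3}$. Indeed, these elements are totally positive, $A_0=1$ and $A_1=5+2\sqrt5$ form a basis of $R$, and
\[
A_{-1}+A_1=10A_0,\qquad A_0+A_2=2A_1.
\]
The last assertion is now read off from \eqref{eq:gens}. The elements $\gam_\beta,\gam_{\beta'}$ have type I, the elements $\gam_\al,\gam_{\al'}$ have type II, and $\gam_\infty$ has type IV.
\end{proof}

Let $D=Y^+\smallsetminus X^+$, and let $K$ be the canonical class of $Y^+$. We use the following standard facts \cite[Ch.~II--IV]{vdG}. The intersection form on the components of $D$ is negative definite. The class $K+D$ is the pullback of an ample class on the Baily--Borel compactification, and $(K+D)^2=2e(X^+)=32$. The irregularity of $Y^+$ is zero, and $H^0(Y^+,K)$ is the space of cusp forms of weight $(2,2)$.

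\begin{cor}\label{cor:chern}
We have $c_1^2(Y^+)=-8$, $c_2(Y^+)=32$ and $p_g(Y^+)=1$.
\end{cor}

\begin{proof}
The divisor $D$ has $16$ components, and $D^2=\sum(2-b_n)=-40$. So $c_2=16+16$ and $K^2=(K+D)^2+D^2=-8$. Noether's formula gives $1+p_g=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{The pencil as an exceptional curve}\label{sec:K3}
%%%%%%%%%%%%%%%%%%%%

\subsection{Two intersection numbers}

Let $\wt\calB\to\calB$ be the connected $S_3$-cover defined by the monodromy modulo $2\calO$. Over $\calB^\circ$ it has an $S_3$-equivariant period map $\wt\Pi$ to $X[2]$. The next two lemmas apply both to $\Pi$ and $Y^+$ and to $\wt\Pi$ and $Y[2]$. In either case $D$ denotes the boundary divisor and $K$ the canonical class.

\begin{lem}\label{lem:local}
The period map extends over every puncture. Let $T_w(m)$ be the local monodromy there. If $m=A_n$, the resulting branch crosses $D$ transversally at a smooth point of $D$. If $m=A_n+A_{n+1}$, the branch is smooth, passes through a node of $D$, and is transverse to both components there.
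\end{lem}

\begin{proof}
Write $m=cA_n+dA_{n+1}$ with integers $c\ge1$ and $d\ge0$. By \eqref{eq:orbit} and \eqref{eq:chart}, the functions $u/q^c$ and $v/q^d$ are holomorphic and nonzero at $q=0$.
\end{proof}

\begin{lem}\label{lem:degree}
We have $\deg\Pi^*(K+D)=4$ and $\deg\wt\Pi^*(K+D)=24$.
\end{lem}

\begin{proof}
Blowing up the twenty base points of the pencil on $S$ gives a smooth rational surface with a semistable genus $6$ fibration $f$ over $\calB$ \cite{DFL}. The canonical extension of the Hodge bundle is $f_*\omega_f$, and
\[
\deg f_*\omega_f=1-(1-0)(1-6)=6.
\]
Under $\frakA_5$ it splits as $(\mathcal L_1\otimes I_1)\oplus(\mathcal L_2\otimes I_2)$. Here $I_1,I_2$ are the two irreducible representations of dimension three, and $\mathcal L_a$ is the canonical extension of the Hodge line bundle belonging to $z_a$. So $\deg\mathcal L_1+\deg\mathcal L_2=2$.

On $\frakh\times\frakh$ the canonical bundle is equivariantly the square of the product of the two Hodge line bundles. At a cusp, $dz_1\wedge dz_2$ corresponds to a generator of the canonical extension, and by \eqref{eq:chart} it also generates $K+D$. Thus $\Pi^*(K+D)=(\mathcal L_1\otimes\mathcal L_2)^2$. The local monodromies are unipotent, so canonical extensions commute with pullback to the sixfold cover $\wt\calB$.
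\end{proof}

\subsection{Proof of Theorem~B}

\noindent\textbf{Step 1: The period curve is exceptional.}
By Proposition~\ref{prop:cusps} and Lemma~\ref{lem:local}, $\deg\Pi^*D=5$. Hence $\deg\Pi^*K=4-5=-1$. It follows that $\Pi$ is birational onto its image $B$ and that $K\cdot B=-1$. As $K$ is effective by Corollary~\ref{cor:chern}, we have $B^2<0$. By adjunction, $B$ is a smooth rational curve with $B^2=-1$, and so $\Pi$ is an isomorphism onto $B$.

\medskip
\noindent\textbf{Step 2: It has eight translates.}
Let $G<\SL_2(\calO_o)$ be the group of matrices that are upper triangular modulo $\sqrt5$. By Proposition~\ref{prop:group}, $\Gam^+$ is normal in $G$, and $G/{\pm\Gam^+}\cong(\bbZ/2)^2$ acts on $Y^+$ preserving the types of the cusps. If $g\in G$ preserves $B$, then it fixes $B$ pointwise, because $\calB^\circ\to X^\circ$ is injective. A noncentral element of $\SL_2(\calO)$ fixes at most one point of $\frakh\times\frakh$, so this forces $g\in\pm\Gam^+$. We obtain four distinct translates $B_1,\dots,B_4$. Each meets the cycle of a cusp of type IV, and none meets a cycle of type III.

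Put $n=\sqrt5\ph^3=5+2\sqrt5$ and $W=\sm{0}{-1}{n}{0}$. The determinant of $W$ is totally positive, and
\[
W\begin{pmatrix}a&b\\c&d\end{pmatrix}W^{-1}=\begin{pmatrix}d&-c/n\\-nb&a\end{pmatrix}.
\]
Since $W\equiv J$ modulo $2\calO_o$, this conjugation preserves $\chi$. So $W$ normalizes $\Gam^+$ and acts on $Y^+$. As $W(a,b)=(-b,na)$, it sends cusps of type IV to cusps of type III. Setting $B_{i+4}=W(B_i)$, we get eight distinct $(-1)$-curves $B_1,\dots,B_8$.

\medskip
\noindent\textbf{Step 3: The canonical divisor.}
The effective canonical divisor contains every $(-1)$-curve, so it equals $B_1+\dots+B_8+Z$ with $Z\ge0$. By Lemma~\ref{lem:degree},
\[
(K+D)\cdot Z=(K+D)\cdot K-8\cdot4=32-32=0,
\]
so $Z$ is supported on $D$. The equalities $K\cdot B_i=B_i^2=-1$ now force $B_i$ to be disjoint from $Z$ and from the other seven curves. Then $-8=K^2=-8+Z^2$, and negative definiteness gives $Z=0$. Contracting the $B_i$ yields a regular surface with trivial canonical bundle, that is, a K3 surface. We have also shown that the cusp form has divisor $\sum B_i$, and that $Y^+$ has no other $(-1)$-curves.

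\medskip
\noindent\textbf{Step 4: The cusp form.}
Let $\pi$ be the base change \cite{La} to $k$ of the representation attached to $\eta(2\tau)^2\eta(10\tau)^2$, the newform of the elliptic curve $X_0(20)$. It is cuspidal of weight $(2,2)$. Since $p_g=1$, it suffices to find a nonzero holomorphic form for $G$ in $\pi$. The local components of $\pi$ can be read from the curve \cite{Ca}. They are unramified away from $2\sqrt5$. At $\sqrt5$ the reduction is multiplicative, so there is an Iwahori-fixed vector.

At $2$ the conductor exponent is two, so the reduction is additive and tame. A ramified quadratic character at $2$ is wild, so the reduction is potentially good and inertia acts through a group of order three. Over the completion of $k$ the residue field is $\bbF_4$, so Frobenius commutes with this group. Thus $\pi_2$ is a principal series induced from two tame characters. Its vectors of level $2\calO$ form a representation of $\GL_2(\bbF_4)$ induced from a character of the diagonal torus. The upper triangular elements of $\SL_2(\bbF_2)$ are unipotent, so by Mackey's formula there is a nonzero vector fixed by $\SL_2(\bbF_2)$.

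Together these give a holomorphic vector in $\pi$ fixed by a compact open subgroup that contains $G$. The determinants of this subgroup include all units of $\calO\otimes\wh\bbZ$ that are $1$ modulo $2$. The field $k$ has narrow class number one and the totally positive unit $\ph^2$ generates $\bbF_4^*$, so the corresponding adelic quotient is connected. The vector therefore gives a nonzero classical cusp form for $G$. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Equations for the period curve}\label{sec:Image}
%%%%%%%%%%%%%%%%%%%%

\subsection{The curve on the Clebsch cubic}

We use Hirzebruch's description of $Y[2]$ in the following form \cite{Hi}, \cite[\S VIII.2]{vdG}. The Eckardt points of the Clebsch cubic are the permutations of $[1:-1:0:0:0]$. Each plane $y_i=0$ cuts out a triangle on the cubic, and three of the fifteen sides pass through each Eckardt point. The proper transforms of the five triangles are disjoint and make up the boundary $D$ of $Y[2]$. They resolve the five cusps, which are indexed by $\bbP^1(\bbF_4)$, and $\SL_2(\bbF_4)\cong\frakA_5$ acts by even permutations of the coordinates. Triangles $1,2,3$ belong to the rational cusps. Every cusp has $M=2\calO$ and $A_n=2\ph^{2n}$.

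\begin{lem}\label{lem:deg6}
The hyperplane class $h$ of the cubic has degree $6$ on $\wt\calB$, and the image of $\wt\calB$ in the cubic contains no Eckardt point.
\end{lem}

\begin{proof}
By \eqref{eq:gens}, the cover $\wt\calB\to\calB$ has three points of ramification index two over each finite singular value, and is unramified over $\infty$. So $\wt\calB$ has genus one, as in \cite[Prop.~6.1]{St}. At the six points over $\pm5\sqrt5$, the monodromy parameter is $2$ or $2\ph^{-6}$. At the twelve points over $\pm\sqrt{-3}$ and $\infty$, it is one of
\[
2\sqrt5\ph^{3}=2\ph^2+2\ph^4,\qquad 2\sqrt5\ph^{-3}=2\ph^{-4}+2\ph^{-2}.
\]
By Lemma~\ref{lem:local}, the first six points go to smooth points of $D$ and the other twelve go to vertices of triangles, and $\deg\wt\Pi^*D=6+2\cdot12=30$.

Let $E$ be the sum of the ten exceptional curves. Then $K=-h+E$ and $D=5h-3E$. With Lemma~\ref{lem:degree}, the degrees on $\wt\calB$ satisfy
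\[
4\deg h-2\deg E=24,\qquad 5\deg h-3\deg E=30.
\]
Hence $\deg h=6$ and $\deg E=0$. The first equality shows that the image is not contained in $E$, and the second then shows that it misses $E$.
\end{proof}

\begin{lem}\label{lem:punctures}
The points of $\wt\calB$ over $t=\pm5\sqrt5$ map into the plane $y_4+y_5=0$. Those over $t=\pm\sqrt{-3}$ map to the $S_3$-orbit of $[0:1:1:-1:-1]$. Those over $t=\infty$ map to vertices of triangles $4$ and $5$.
\end{lem}

\begin{proof}
The last statement holds because $(-1,\ph^4)$ is not rational. A point over a finite singular value is fixed by an involution in $S_3$, which we may take to be $\iota=(23)(45)$. The only triangle preserved by $\iota$ is the first. The fixed locus of $\iota$ on it consists of the side $y_1=y_4+y_5=0$ and the opposite vertex $[0:1:1:-1:-1]$.

A point over $\pm5\sqrt5$ does not map to a vertex, so it maps to the fixed side. A point over $\pm\sqrt{-3}$ maps to a vertex, and its branch has an $\iota$-invariant tangent line transverse to both sides. At the two vertices on the fixed side, $\iota$ acts as a reflection whose only invariant directions are those of the two sides. So the point maps to the third vertex.
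\end{proof}

\subsection{Proof of Theorem~C}

Put $s=y_4+y_5$ and $p=y_4y_5$. The functions
\[
F_1=s^2/p,\qquad F_2=(y_1^2+\dots+y_5^2)/p
\]
are $S_3$-invariant, so on $\wt\calB$ they are rational functions of $t$. By Lemmas~\ref{lem:local}, \ref{lem:deg6} and~\ref{lem:punctures}, $p$ vanishes on $\wt\calB$ only over $t=\infty$, and to order two at each such point. Hence $F_1$ and $F_2$ are polynomials in $t$ of degree at most two.

By Lemma~\ref{lem:punctures}, $F_1=0$ at $t=\pm5\sqrt5$, and $F_1=F_2=4$ at $t=\pm\sqrt{-3}$. At a vertex of triangle $4$ or $5$, one of $y_4,y_5$ is zero and the other four coordinates are $\pm1$, so $F_2/F_1=4$ at $t=\infty$. These values determine both polynomials:
\[
F_1=\frac{125-t^2}{32},\qquad F_2=\frac{29-t^2}{8}.
\]
Thus $F_2=4F_1-12$, which is \eqref{eq:quadric}.

On the intersection $Q$ of the cubic with the quadric \eqref{eq:quadric}, the elementary symmetric functions of $y_1,y_2,y_3$ are $-s$, $5p-s^2$ and $s(s^2-4p)$. The formula for the discriminant of a cubic polynomial gives
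\[
\big((y_1-y_2)(y_2-y_3)(y_3-y_1)\big)^2=p\,(s^2-4p)(125p-32s^2).
\]
On $\wt\calB$ the right side equals $p^2(y_4-y_5)^2t^2$. This proves \eqref{eq:inverse} up to a constant sign, which changes when $y_4$ and $y_5$ are exchanged.

It follows that two general points of $\wt\calB$ with the same image differ by an element of $S_3$. A nontrivial element of $S_3$ fixes no curve in $X[2]$ pointwise, so $\wt\Pi$ is birational onto its image. By Lemma~\ref{lem:deg6} the image has degree $6$. So does $Q$, and therefore $Q$ is reduced and equal to the image. The points over singular values of $t$ map to $D$, so the first assertion of the theorem follows.

The curve $Q$ has arithmetic genus $4$ and geometric genus $1$. At each of the three points in the orbit of $[0:1:1:-1:-1]$ it has two branches, one for each of $t=\pm\sqrt{-3}$. These three points are therefore nodes, and $Q$ is smooth elsewhere.

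It remains to contract six lines to reach the Klein plane. Each of them has the form $y_i=a\zeta^{n_i}+b\zeta^{-n_i}$ with $[a:b]\in\bbP^1$, where $\zeta=e^{2\pi\sqrt{-1}/5}$ and $(n_1,\dots,n_5)$ is an ordering of $\bbZ/5$. Rescaling $a$ and $b$, we may assume that $n_5=-n_4$. With $c=\zeta^{2n_4}+\zeta^{-2n_4}$, equation \eqref{eq:quadric} restricts to
\[
4(c-1)(a^2+b^2)+(6-4c)\,ab=0.
\]
A double root would require $6-4c=\pm8(c-1)$, which is impossible since $c$ is irrational. So $Q$ meets each of the six lines transversally at two smooth points, and the contraction creates six more nodes. Finally, a line in the Klein plane pulls back to a curve of degree three on the cubic, so the plane curve has degree $2\cdot3=6$. \qed

\begin{rem}
In the coordinates $[z_1:z_2:z_3]$ on the Klein plane used in \cite[\S6.2]{St}, the $y_i$ are the five $\frakA_5$-translates of the cubic form $z_1z_2z_3$. Substituting them in \eqref{eq:quadric} gives the equation of the sextic. Six of its nodes are the vertices of the icosahedron.
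\end{rem}

\begin{rem}
Theorem~C corrects Lemmas~6.3(2) and~6.4 of \cite{St}. Distinct punctures can have the same image in $Y[2]$, and the curve contains no Eckardt point. The period point of the Wiman curve $C_0$ is
\[
[30:10:10:-25+\sqrt{-15}:-25-\sqrt{-15}],
\]
up to $S_3$. It is fixed by a transposition, as the extra symmetry of $C_0$ requires, but it lies on the fixed plane $y_2=y_3$ and not at the isolated fixed point.
\end{rem}

\end{document}
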